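\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hK}{\widehat{K}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A characterization of all homology spheres with $g_k=1$}
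\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nevo and Novinsky characterized the homology spheres with $g_2=1$. We
characterize the homology $(d-1)$-spheres with $g_k=1$ for every $k\geq 2$ and
every $d\geq 2k$, with no hypothesis on missing faces.

If such a sphere has no missing faces of dimension larger than $d-k$, then it is
the join of the boundary of a $(d-k)$-simplex with a homology $(k-1)$-sphere, or
a join of two boundaries of simplices, or, only when $d=2k$, a join of three.
This completes a theorem of Novik and Zheng. In general, a homology sphere has
$g_k=1$ if and only if it bounds a homology ball with an interior vertex whose
link is one of these joins and which lies in every interior face of dimension at
most $d-k$.
\end{abstract}

\section{Introduction and results}\label{sec:intro}

For a $(d-1)$-dimensional simplicial complex $K$ with $f_i(K)$ faces of
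dimension $i$, put
$$h_K(t)=\sum_i h_i(K)t^i:=\sum_{i=0}^d f_{i-1}(K)\,t^i(1-t)^{d-i}.$$
Let $g_i(K):=h_i(K)-h_{i-1}(K)$ for $0\leq i\leq d/2$, let $g_i(K):=0$ for
$i>d/2$, and let $g_K(t):=\sum_i g_i(K)t^i$. Unless stated otherwise, homology
spheres and balls are taken over $\Z/2\Z$. Thus homology spheres include the
boundaries of simplicial polytopes, all triangulated spheres and all integral
homology spheres. Their $g$-numbers are nonnegative by the hard Lefschetz
theorem \cite{St80,Ad,PP,KX}. The case of equality was settled by Kalai for
$k=2$ and, given the Lefschetz property, by Murai and Nevo for all $k$.

\begin{theorem}[\cite{Ka,MN}]\label{thm:MN}
Let $k\geq2$ and $d\geq 2k$. A homology $(d-1)$-sphere has $g_k=0$ iff it is the
boundary of a rational homology $d$-ball with no interior faces of dimension at
most $d-k$.
\end{theorem}

We treat the next value, $g_k=1$. A \emph{missing face} of $K$ is a minimal set
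of vertices which is not a face. Call a homology $(d-1)$-sphere \emph{$k$-prime}
if all of its missing faces have dimension at most $d-k$; for $k=2$ these are
the prime spheres. Write $\sigma^m$ for the $m$-simplex, $\partial$ for the
boundary complex and $*$ for the join.

\begin{example}\label{ex:basic}
For $k\geq 2$ and $d\geq 2k$ the following homology $(d-1)$-spheres are
$k$-prime and have $g_k=1$. We call them \emph{$k$-basic}.
\begin{enumerate}
\item[(i)] $\partial\sigma^{d-k}*\Gamma$, where $\Gamma$ is any homology
$(k-1)$-sphere.
\item[(ii)] $\partial\sigma^{d-j}*\partial\sigma^{j}$, where $k<j\leq d/2$.
\item[(iii)] $\partial\sigma^a*\partial\sigma^b*\partial\sigma^c$, where
$a+b+c=d=2k$ and $a,b,c\leq k-1$.
\end{enumerate}
The value of $g_k$ follows because $h$-polynomials multiply under joins. In
(iii), for instance, $g_k=(k+1)-(k-a)-(k-b)-(k-c)=1$.
\end{example}

Nevo and Novinsky \cite{NN} proved that every prime homology sphere with $g_2=1$
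is of type (i) or (ii). The values $g_2=2$ and $g_2=3$ were later treated by
Zheng \cite{Zh} and by Basak and Sarkar \cite{BS}. The work closest to ours is
that of Novik and Zheng \cite{NZ}. They proved that a $k$-prime sphere with
$g_k=1$ is of type (i) or (ii) if $d\geq 2k+1$, and also if $d=2k$ and the
sphere has a missing $k$-face. For $d=2k=6$ they showed that the only further
example is $\partial\sigma^2*\partial\sigma^2*\partial\sigma^2$. This leaves the
$k$-prime spheres with $d=2k\geq 8$ and no missing $k$-face, and, for $k\geq3$,
the spheres that are not $k$-prime. We settle both cases.

\begin{theorem}\label{thm:prime}
Let $k\geq 2$ and $d\geq 2k$. A $k$-prime homology $(d-1)$-sphere has $g_k=1$
iff it is $k$-basic.
\end{theorem}

For $k=2$ one passes from prime spheres to all spheres by connected sums. For
$k\geq 3$ the boundary of a missing face of dimension larger than $d-k$ need not
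separate the sphere, so that reduction is not available. Nevertheless, the
$k$-basic spheres account for all spheres with $g_k=1$.

\begin{theorem}\label{thm:main}
Let $k\geq 2$, $d\geq 2k$, and let $K$ be any homology $(d-1)$-sphere. Then
$g_k(K)=1$ iff $K$ is the boundary of a homology $d$-ball $T$ having an interior
vertex $o$ such that
\begin{enumerate}
\item[(a)] the link of $o$ in $T$ is $k$-basic, and
\item[(b)] every interior face of $T$ of dimension at most $d-k$ contains $o$.
\end{enumerate}
\end{theorem}

Condition (b) is the analogue for general $k$ of stacking over the link of $o$.
Theorem \ref{thm:prime} will be deduced from Theorem \ref{thm:main}. By Theorem
\ref{thm:MN} a $k$-prime sphere has $g_k\neq0$, so we obtain:

\begin{corollary}
Let $k\geq2$. A homology $(2k-1)$-sphere whose missing faces all have dimension
less than $k$ has $g_k\geq 2$, unless it is a join of three boundaries of
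simplices.
\end{corollary}

Our proof does not use the results of \cite{NN,NZ}. We divide multiplication by
a linear form by the Lefschetz element, obtaining self-adjoint operators on one
graded piece of the Artinian reduction of the face ring. When $g_k=1$ their
commutators have rank at most two. If the operators can be made to commute, they
produce the facets of $T$. If they cannot, the Jacobi identity forces the unique
$k$-stress to be a polynomial in two variables, and this leads to type (iii).

Several ingredients are borrowed. Filling in the large missing faces and proving
that the result is Cohen--Macaulay is the strategy of \cite{MN}. Commuting
multiplication operators are the standard tool for flat extensions and border
bases \cite{CF,Mo}, and their commutators appear in Strassen's equations
\cite{Str}. Our treatment of syzygies is in the spirit of the Grauert--M\"ulich
theorem \cite{OSS} and of Brenner's work on monomial syzygy bundles \cite{Br}.

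Section \ref{sec:background} collects what we need about balls, face rings and
stresses. Section \ref{sec:proof} contains the proofs, followed by a further
consequence and an open problem.

\section{Background}\label{sec:background}

\paragraph{Homology spheres and balls.}
Our general reference is \cite{St96}. We write $\lk$ for the link and $\st$ for
the closed star. A $(d-1)$-dimensional complex is a \emph{homology sphere} if
the link of every face $\tau$, including the empty one, has the homology of a
sphere of dimension $d-1-|\tau|$. A homology sphere does not properly contain
another one of the same dimension. The Dehn--Sommerville relations
$h_i=h_{d-i}$ give
\begin{equation}\label{eq:DS}
(1-t)h_K(t)=g_K(t)-t^{d+1}g_K(1/t).
\end{equation}
A $d$-dimensional complex $T$ is a \emph{homology ball} if the link of every
face $\tau$ is acyclic or has the homology of a $(d-|\tau|)$-sphere, and the
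faces with acyclic links form a homology $(d-1)$-sphere $\partial T$. The other
faces are \emph{interior}. A stellar subdivision at an interior face gives a
homology ball with the same boundary.

For a Cohen--Macaulay $d$-dimensional complex $T$ put
$\beta_\tau:=\dim\widetilde H_{d-|\tau|}(\lk\tau)$. Then
\cite[Section II.7]{St96}
\begin{equation}\label{eq:recip}
\sum_{\tau\in T}\Big(\frac{t}{1-t}\Big)^{|\tau|}=\frac{h_T(t)}{(1-t)^{d+1}},
\qquad
\sum_{\tau\in T}\beta_\tau\Big(\frac{t}{1-t}\Big)^{|\tau|}
=\frac{t^{d+1}h_T(1/t)}{(1-t)^{d+1}}.
\end{equation}
If $T$ is a homology ball with boundary $K$, the second sum counts the interior
faces. So the numbers of interior faces of dimensions at most $d-k$ and the
numbers $h_i(T)$, $i\geq k$, determine each other. Subtracting the two sums
gives
\begin{equation}\label{eq:ball}
h_T(t)-t^{d+1}h_T(1/t)=(1-t)h_K(t).
\end{equation}
We need a converse. Denote the fundamental cycle of $K$ by $[K]$.

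\begin{lemma}\label{lem:ball}
Let $T$ be a $d$-dimensional complex which is Cohen--Macaulay over a field of
characteristic $2$, and let $K\subseteq T$ be a homology $(d-1)$-sphere
satisfying \eqref{eq:ball}. Suppose that $[K]$ is the boundary of a chain over
this field in which every facet of $T$ has a nonzero coefficient. Then $T$ is a
homology ball and $\partial T=K$.
\end{lemma}
\begin{proof}
If $\tau\in T\setminus K$, the facets containing $\tau$, with their
coefficients, give a nonzero top cycle of $\lk\tau$. So $\beta_\tau\geq1$. By
\eqref{eq:recip} and \eqref{eq:ball} at $t=1/2$, the sum of all $\beta_\tau$ is
$|T\setminus K|$. Hence $\beta_\tau=1$ for $\tau\notin K$ and $\beta_\tau=0$ for
$\tau\in K$. The lower homology of all links vanishes by Reisner's criterion.
\end{proof}

\paragraph{Face rings.}
Let $\F$ be either $\C$ or the algebraic closure $\overline{\F}_2$ of $\Z/2\Z$.
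Let $V$ be the vertex set of a homology $(d-1)$-sphere $K$, let
$S=\F[x_v:v\in V]$, and write $x_F=\prod_{v\in F}x_v$. For a complex $L$ with
vertices in $V$ let $I_L=(x_F:F\subseteq V,\ F\notin L)$ and $\F[L]=S/I_L$. Fix
generic linear forms $\theta_1,\dots,\theta_d,\ell$, let $\Theta$ be the span of
all $d+1$ of them, and put
$$A(L):=\F[L]/(\theta_1,\dots,\theta_d),\qquad B(L):=\F[L]/(\Theta).$$
All minors of the coefficient matrix of these forms are nonzero. In particular,
a nonzero common zero $\lambda\in\F^V$ of $\theta_1,\dots,\theta_d$ has at least
$d+1$ nonzero coordinates.

\begin{theorem}[Hard Lefschetz \cite{Ad,PP}; see {\cite[Theorems 1.2 and 1.3]{KX}}]
\label{thm:HL}
Let $L$ be a homology $(d-1)$-sphere. Then $A(L)$ is a Poincar\'e duality
algebra with $\dim A(L)_i=h_i(L)$, and $\ell^{d-2i}:A(L)_i\to A(L)_{d-i}$ is
bijective for $i\leq d/2$. Consequently $\ell:A(L)_{i-1}\to A(L)_i$ is injective
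for $i\leq (d+1)/2$, and $\dim B(L)_i=g_i(L)$ for all $i$.
\end{theorem}

In \cite{KX} this is stated over fields of rational functions. It is a Zariski
open condition on the forms, so it holds over $\F$, simultaneously for the
finitely many $L$ with vertices in $V$ and for all orderings of our $d+1$ forms.

\begin{lemma}\label{lem:star}
If $d=2k$ and $v\in V$, then $\ell:A(\st v)_{k-1}\to A(\st v)_k$ is bijective.
In particular $B(\st v)_k=0$.
\end{lemma}
\begin{proof}
Eliminate $x_v$ using $\theta_d$. The other forms become generic linear forms on
the homology $(2k-2)$-sphere $\lk v$, to which Theorem \ref{thm:HL} applies.
\end{proof}

Let $\deg_L:S_d\to A(L)_d\cong\F$ be the degree map of an oriented homology
$(d-1)$-sphere $L$. By Brion's formula (see \cite[Section 2]{KX}) it is a sum,
over the oriented facets of $L$, of terms which depend only on the facet and
change sign with its orientation.

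\begin{lemma}\label{lem:rank}
Let $L_1,\dots,L_m$ be homology $(d-1)$-spheres with vertices in $V$. If
$[K]=\sum_i c_i[L_i]$ with $c_i\in\F$, then $h_k(K)\leq\sum_i h_k(L_i)$.
\end{lemma}
\begin{proof}
We have $\deg_K=\sum_i c_i\deg_{L_i}$, and $h_k(L)$ is the rank of the bilinear
form $(f,f')\mapsto\deg_L(ff')$ on $S_k\times S_{d-k}$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $L$ be a complex of dimension at most $d$ with vertices in $V$. A cyclic
$S$-module annihilated by $I_L$, by $\theta_1,\dots,\theta_d$ and by $\ell-1$
has dimension at most $f_d(L)$ over $\F$.
\end{lemma}
\begin{proof}
The support of a point of the scheme defined by
$I_L+(\theta_1,\dots,\theta_d,\ell-1)$ is a face with at least $d+1$ elements,
hence a $d$-face $\sigma$. Near this point $I_L=(x_v:v\notin\sigma)$, and the
$d+1$ linear equations have a unique solution supported on $\sigma$. So the
scheme consists of $f_d(L)$ reduced points.
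\end{proof}

If $L$ is Cohen--Macaulay of dimension $d-1$, then $\theta_1,\dots,\theta_d$ is
a regular sequence on $\F[L]$. The first Koszul homology of $\Theta$ is
therefore
\begin{equation}\label{eq:tor}
\Tor_1^S(\F[L],S/(\Theta))_i\cong\ker\big(\ell:A(L)_{i-1}\to A(L)_i\big).
\end{equation}

\paragraph{Stresses.}
Here $\F=\C$, and we follow Lee \cite{Lee}. The ring $S$ acts on
$D=\C[X_v:v\in V]$ by $x_v=\partial/\partial X_v$. Let $D(L)$ be the space of
polynomials annihilated by $I_L$, that is, those whose monomials are supported
on faces of $L$. An \emph{$i$-stress} on $L$ is an element of $D(L)_i$
annihilated by $\Theta$. The $i$-stresses form the dual space of $B(L)_i$. Note
that $x_vD(K)\subseteq D(\st v)$.

Let $\psi$ be an $(i-1)$-stress on $L$ and let $s\in D_1$. An
\emph{$s$-primitive} of $\psi$ on $L$ is an $\eta\in D(L)_i$ with
$\theta\eta=\theta(s)\psi$ for all $\theta\in\Theta$. Equivalently,
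$\eta\in D(L)_i$ and $\Theta$ annihilates $\eta-s\psi$.

\begin{lemma}\label{lem:primitive}
Let $L$ be Cohen--Macaulay of dimension $d-1$ and let $\psi$ be an
$(i-1)$-stress on $L$. The $s\in D_1$ for which $\psi$ has an $s$-primitive on
$L$ form a subspace whose codimension is at most the dimension of
\eqref{eq:tor}.
\end{lemma}
\begin{proof}
The dual of the Koszul complex in degree $i$ begins with
$$D(L)_i\longrightarrow D(L)_{i-1}\otimes\Theta^*\longrightarrow
D(L)_{i-2}\otimes\textstyle\bigwedge^2\Theta^*.$$
The element $\psi\otimes s|_\Theta$ is a cocycle, and it is a coboundary exactly
when an $s$-primitive exists.
\end{proof}

\section{Proof of Theorems \ref{thm:prime} and \ref{thm:main}}\label{sec:proof}

Up to and including Proposition \ref{prop:exceptional}, $K$ is a homology
$(d-1)$-sphere with
$$k\geq2,\qquad d\geq 2k,\qquad g_k(K)=1,\qquad g_{k+1}(K)=0.$$
The last condition is automatic when $d\leq 2k+1$. Write $A=A(K)$. The symmetric
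form $\langle y,y'\rangle:=\deg_K(\ell^{d-2k}yy')$ on $A_k$ is nondegenerate,
and so is its restriction to the hyperplane $H:=\ell A_{k-1}$.

A \emph{multiplication system} is a linear map $A_1\to\End(A_k)$,
$x\mapsto M_x$, such that
$$M_\ell=\mathrm{id},\qquad \ell M_xy=xy\ \ (y\in A_k),\qquad
M_x(\ell a)=xa\ \ (a\in A_{k-1}).$$
Such systems exist, as $\ell:A_{k-1}\to A_k$ is injective and
$\ell:A_k\to A_{k+1}$ is surjective. We also write $M_x$ for $x\in S_1$, so that
$M_{\theta_i}=0$. For linear forms $z_1,\dots,z_i$ with $i\leq k$,
\begin{equation}\label{eq:cyclic}
M_{z_1}\cdots M_{z_i}\,\ell^k=z_1\cdots z_i\,\ell^{k-i}.
\end{equation}

\begin{lemma}\label{lem:adjoint}
Each $M_x$ is self-adjoint. The form
$(y,y')\mapsto\langle[M_x,M_z]y,y'\rangle$ is alternating and vanishes on
$H\times H$.
\end{lemma}
\begin{proof}
Both $\langle M_xy,\ell a\rangle$ and $\langle y,M_x(\ell a)\rangle$ equal
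$\deg_K(\ell^{d-2k}xya)$. So $H$ lies in the radical of the alternating form
$\langle M_xy,y'\rangle-\langle y,M_xy'\rangle$. An alternating form whose
radical contains a hyperplane is zero, which proves the first claim. Hence
$$\langle[M_x,M_z]y,y'\rangle=\langle M_zy,M_xy'\rangle-\langle M_xy,M_zy'\rangle.$$
This vanishes for $y=y'$. For $y=\ell a$ and $y'=\ell a'$, both terms equal
$\deg_K(\ell^{d-2k}xzaa')$.
\end{proof}

The first proposition covers the cases in which the operators can be made to
commute. For $d\geq 2k+2$ it is a case of the theorem of Murai and Nevo.

\begin{proposition}\label{prop:stacked}
Assume that $d>2k$, or that $d=2k$ and $K$ has a missing $k$-face. Then $K$ is
the boundary of a homology ball $\hK$ with $h_{\hK}(t)=g_K(t)$.
\end{proposition}
\begin{proof}
Take $\F=\overline{\F}_2$. Let $\hK\supseteq K$ be the complex on $V$ whose
missing faces are the missing faces of $K$ of size at most $k+1$, except that
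for $d=2k$ we omit one of size $k+1$. Then $A(\hK)_i=A_i$ for $i\leq k$. We
claim that, for a suitable choice of the omitted face,
\begin{equation}\label{eq:bij}
\ell:A_k\longrightarrow A(\hK)_{k+1}\quad\text{is bijective.}
\end{equation}
For $d>2k$ this follows from $A(\hK)_{k+1}=A_{k+1}$ and Theorem \ref{thm:HL}.

Let $d=2k$. The sequence $0\to I_K/I_{\hK}\to\F[\hK]\to\F[K]\to0$ stays exact
modulo $\theta_1,\dots,\theta_d$, since these are regular on $\F[K]$. Hence
$\dim A(\hK)_{k+1}=h_{k+1}(K)+1=h_k(K)$, and it suffices to achieve
$B(\hK)_{k+1}=0$. Let $B'$ be the quotient of $S/(\Theta)$ by the monomials of
the missing faces of size at most $k$. Then $\dim B'_k=1$, so
$\dim B'_{k+1}\leq1$ by Macaulay's theorem. If $B'_{k+1}=0$, any choice works.
Otherwise, as $B(K)_{k+1}=0$, some missing $k$-face $F$ has $x_F\neq0$ in $B'$.
It then suffices to omit a missing $k$-face other than $F$, and we show that
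there is one.

Consider a nonzero functional on $B'_{k+1}$. As $\dim B'_k=1$, it vanishes on
$xS_k$ for all $x$ in a hyperplane of $S_1$. It is thus a multiple of evaluation
at a point $\lambda\neq 0$. The forms in $\Theta$ vanish at $\lambda$. The
support $W$ of $\lambda$ has more than $k+1$ elements and contains no missing
face of size at most $k$. Pick $v\in W\setminus F$. If $F$ were the only missing
$k$-face, all subsets of $W$ of size at most $k$ would lie in $\st v$.
Evaluation at $\lambda$ would then be a nonzero functional on $B(\st v)_k$,
contrary to Lemma \ref{lem:star}. This proves \eqref{eq:bij}.

Define $M_xy:=\ell^{-1}(xy)$, computed in $A(\hK)$. This is a multiplication
system, and $M_xM_z(\ell a)=\ell^{-1}(xza)$ is symmetric in $x$ and $z$. So $H$
lies in the radical of the alternating form of Lemma \ref{lem:adjoint}, and the
$M_x$ commute. They make $A_k$ an $S$-module, generated by $\ell^k$ in view of
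\eqref{eq:cyclic}. A form $f$ of degree $i\leq k+1$ sends $\ell^k$ to
$\ell^{k-i}f$, so $I_{\hK}$ annihilates this module. Also $B(\hK)=B(K)$ has
finite dimension $\sum_ig_i(K)=h_k(K)$, so $\dim\hK\leq d$. Lemma
\ref{lem:count} now gives $f_d(\hK)\geq h_k(K)$.

As a module over the polynomial ring $\F[\Theta]$, the ring $\F[\hK]$ has rank
$f_d(\hK)$ and is generated by $h_k(K)$ elements. It is therefore free. Thus
$\hK$ is Cohen--Macaulay of dimension $d$, with $h_{\hK}=g_K$ and
$f_d(\hK)=h_k(K)$. By \eqref{eq:DS} it satisfies \eqref{eq:ball}. As
$\widetilde H_{d-1}(\hK)=0$, we can write
$[K]=\sum_\sigma c_\sigma[\partial\sigma]$, summing over the facets of $\hK$.
There are $h_k(K)$ facets and $h_k(\partial\sigma)=1$, so by Lemma
\ref{lem:rank} no $c_\sigma$ is zero. Apply Lemma \ref{lem:ball}.
\end{proof}

In the remaining case we have to locate a join of three boundaries of simplices.
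It need not be a subcomplex of $K$, and its missing faces may be faces of $K$.

\begin{proposition}\label{prop:three}
Assume that $d=2k$ and that $K$ has no missing $k$-face. Then there are disjoint
sets $G_0,G_1,G_2\subseteq V$, each of size at most $k$ and of total size
$2k+3$, such that every missing face of $K$ of size at most $k$ which lies in
their union contains one of them.
\end{proposition}

The proof needs two lemmas, in which we keep these assumptions and take $\F=\C$.
Let $\omega$ be the nonzero $k$-stress on $K$, unique up to a scalar. Let
$\Lambda\subseteq D_1$ be the smallest subspace with $\omega\in\Sym^k\Lambda$.
Its annihilator is $\Lambda^\perp=\{x\in S_1:x\omega=0\}$, which contains
$\Theta$. Let $W:=\{v:x_v\omega\neq0\}$ and $D_W:=\spn\{X_v:v\in W\}$, so that
$\Lambda\subseteq D_W$. Let $\cF$ be the set of missing faces of $K$ which lie
in $W$ and have size at most $k$. Then
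\begin{equation}\label{eq:cover}
\text{for each $v\in W$ there is $F\in\cF$ with $v\in F$ and }
x_{F\setminus v}\,\omega\neq0.
\end{equation}
Indeed, by Lemma \ref{lem:star} the support $\tau$ of some monomial of $\omega$
is not in $\st v$, and any missing face inside $\tau\cup\{v\}$ will do.

\begin{lemma}\label{lem:binary}
We have $\dim\Lambda=2$ and $|W|=2k+3$, and $\Lambda$ consists of all elements
of $D_W$ annihilated by $\Theta$. For $s\in D_W$ and $x\in S_1$, every
$s$-primitive of $x\omega$ on $K$ lies in $s\cdot x\omega+\Sym^k\Lambda$.
\end{lemma}
\begin{proof}
If $\omega$ were a power of a linear form, then $x_F\omega\neq 0$ for all
$F\subseteq W$ with $|F|\leq k$, whereas $\cF\neq\emptyset$ by \eqref{eq:cover}.
So $\dim\Lambda\geq2$.

Poincar\'e duality identifies $A_{d-i}$ with the space of elements of $D(K)_i$
annihilated by $\theta_1,\dots,\theta_d$, and turns multiplication into
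differentiation. Let $w\in A_k$ correspond to $\omega$. Then $\ell w=0$ and
$H^\perp=\C w$, and we scale so that $\langle w,w\rangle=1$. Choose a
multiplication system. For $x,y\in A_1$ let $\varphi(x)$ be the orthogonal
projection of $M_xw$ to $H$, and let $\rho(x,y):=[M_x,M_y]w$. Since
$\ell\varphi(x)=xw$ and $\ell$ is injective on $H$, we have $\varphi(x)=0$ iff
$x\omega=0$. So $\varphi$ has rank $\dim\Lambda$.

By Lemma \ref{lem:adjoint}, $\rho(x,y)\in H$, and
$[M_x,M_y]h=-\langle h,\rho(x,y)\rangle w$ for $h\in H$. Therefore
$$\big\langle[M_z,[M_x,M_y]]h,h\big\rangle=2\big\langle[M_x,M_y]h,M_zh\big\rangle
=-2\langle h,\rho(x,y)\rangle\langle h,\varphi(z)\rangle,$$
and the Jacobi identity gives
\begin{equation}\label{eq:jacobi}
\varphi(x)\rho(y,z)+\varphi(y)\rho(z,x)+\varphi(z)\rho(x,y)=0
\quad\text{in }\Sym^2H.
\end{equation}

Suppose that $\dim\Lambda\geq3$. Equation \eqref{eq:jacobi} says that $\rho$ is
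a $2$-cocycle of the Koszul complex $\bigwedge^\bullet A_1^*\otimes\Sym H$ with
differential $\varphi\wedge$. The coefficients of $\varphi$ generate an ideal of
depth at least $3$, so the second cohomology vanishes
\cite[Theorem 17.4]{Ei}. Hence
$\rho(x,y)=\alpha(x)\varphi(y)-\alpha(y)\varphi(x)$ for some $\alpha\in A_1^*$.
Taking $x=\ell$ shows that $\alpha(\ell)=0$. Adding
$\alpha(x)\langle w,\cdot\rangle w$ to $M_x$ gives a multiplication system with
$\rho=0$, that is, a commuting one. It makes $A_k$ an $S$-module generated by
$\ell^k$. Let $f\in S_k$ represent $w$. Since $\ell w=0$ and there is no missing
$k$-face, $\ell f$ lies in the ideal generated by $\theta_1,\dots,\theta_d$ and
the elements of $I_K$ of degree at most $k$. By \eqref{eq:cyclic} this ideal
annihilates $\ell^k$, while $\ell f$ sends $\ell^k$ to $w\neq0$. This
contradiction shows that $\dim\Lambda=2$.

Choose $x,y$ with $\varphi(x),\varphi(y)$ independent, and let
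$z\in\Lambda^\perp$. Then $M_zw=\mu w$ for a scalar $\mu$. By \eqref{eq:jacobi}
there is a scalar $\nu$ with $\rho(x,z)=\nu\varphi(x)$ and
$\rho(y,z)=\nu\varphi(y)$. Multiplying by $\ell$ we get
$$z\,M_xw=(\mu-\nu)\,xw,\qquad z\,M_yw=(\mu-\nu)\,yw.$$
So $\mu-\nu$ is linear in $z$, and equals $z(s)$ for some $s\in D_1$. Here
$\theta_i(s)=0$ and $\ell(s)=1$. If $\eta\in D(K)_k$ corresponds to $M_xw$, then
$\Lambda^\perp$ annihilates $\eta-s\cdot x\omega$, which thus lies in
$\Sym^k\Lambda$. The same holds for $y$. As $x\omega$ and $y\omega$ span the
first derivatives of $\omega$, we conclude that $s$ belongs to
$$U:=\{s\in D_1:\ s\cdot x\omega\in D(K)+\Sym^k\Lambda\text{ for all }x\in S_1\}.$$
The space $U$ does not depend on the ordering of the basis of $\Theta$. Letting
each of the $d+1$ forms play the role of $\ell$, we see that restriction
$U\to\Theta^*$ is onto.

Next, suppose that $\Theta$ annihilates some $s\in D_1$, and that
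$s\cdot x\omega\in D(K)+\Sym^k\Lambda$ for a single $x$ with $x\omega\neq0$.
Then $s\cdot x\omega$ is congruent modulo $\Sym^k\Lambda$ to a $k$-stress on
$K$, which is a multiple of $\omega$. So $s\cdot x\omega\in\Sym^k\Lambda$, and
$s\in\Lambda$. In particular the kernel of $U\to\Theta^*$ is $\Lambda$, and
$\dim U=d+3$. For $v\in W$ choose $s\in U$ with the same restriction to $\Theta$
as $X_v$. Since $X_v\cdot x_v\omega\in D(K)$, the same observation gives
$X_v-s\in\Lambda$. Thus $D_W\subseteq U$.

On the other hand, by genericity the subspace of $D_W$ annihilated by $\Theta$
has dimension $\max(0,|W|-d-1)$, and it contains $\Lambda$. So it equals
$\Lambda$, $|W|=d+3$, and $D_W=U$. Finally, for $s\in U$ the coset
$s\cdot x\omega+\Sym^k\Lambda$ contains an $s$-primitive of $x\omega$, and any
two $s$-primitives differ by a multiple of $\omega$.
\end{proof}

Restriction to $\Lambda$ maps $S$ onto a polynomial ring in two variables, and
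its kernel annihilates $\Sym\Lambda$. The restrictions of the $x_v$, $v\in W$,
are pairwise independent, since a nonzero element of $\Lambda$ has at least
$d+2=|W|-1$ nonzero coordinates. Choose a general affine coordinate $t$ on the
line $\mathbb P(\Lambda)$, and identify binary forms of degree $m$ with the
space $P_m$ of polynomials in $t$ of degree at most $m$. Then $x_v$, for
$v\in W$, restricts to a polynomial $p_v$ of degree one, and the roots $a_v$ of
the $p_v$ are distinct. Put $p_F=\prod_{v\in F}p_v$. We regard $\omega$ as a
functional on $P_k$. An element of $\Sym^k\Lambda$ annihilated by all $x_F$,
$F\in\cF$, is a stress on $K$, so
\begin{equation}\label{eq:ker}
\sum_{F\in\cF}p_FP_{k-|F|}=\ker\omega,\qquad\dim\ker\omega=k.
\end{equation}
Consider the spaces of syzygies
$$Z_m:=\Big\{(Y_F)_{F\in\cF}:\ Y_F\in p_FP_{m-|F|},\ \sum_FY_F=0\Big\}.$$
For $Y\in Z_{k+1}$ and $u\in W$ let
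$\gamma_u(Y):=\omega\big(\sum_{F\ni u}Y_F/p_u\big)$. Let $N\subseteq Z_{k+1}$ be
the common kernel of the $\gamma_u$.

\begin{lemma}\label{lem:syz}
\begin{enumerate}
\item[(a)] $N$ has codimension at most one in $Z_{k+1}$.
\item[(b)] $N$ contains every $Y\in Z_{k+1}$ which vanishes at some $a_v$. In
particular $P_1Z_k\subseteq N$.
\item[(c)] The $\C(t)$-span of $N$ is spanned by a subspace $N_0$ of
$\C^{\cF}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $Y\in Z_{k+1}$, choose forms $q_F\in S_{k+1-|F|}$ restricting to
$Y_F/p_F$, and put $\widetilde Y=\sum_Fq_Fx_F$. This form annihilates both
$D(K)$ and $\Sym\Lambda$. Since $x_F\omega=0$ for $F\in\cF$,
\begin{equation}\label{eq:gamma}
\widetilde Y(X_u\omega)=\frac{\partial\widetilde Y}{\partial x_u}(\omega)
=\gamma_u(Y)\qquad(u\in W).
\end{equation}

(a) The kernel of $\ell:A_k\to A_{k+1}$ is one-dimensional. By Lemma
\ref{lem:primitive}, $\omega$ has an $s$-primitive $\Omega$ on $K$ for all
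$s=\sum s_uX_u$ in a subspace of $D_W$ of codimension at most one. For
$v\notin W$ the derivative $x_v\Omega$ is a $k$-stress on $\st v$, hence zero by
Lemma \ref{lem:star}. So $\Omega-s\omega$ lies in $\Sym D_W$ and is annihilated
by $\Theta$. By Lemma \ref{lem:binary} it lies in $\Sym\Lambda$. Thus
$\sum_us_u\gamma_u(Y)=\widetilde Y(s\omega)=0$ for all $Y$, and the vectors
$(\gamma_u(Y))_{u\in W}$ span a space of dimension at most one.

(b) If $Y(a_v)=0$, we can choose $q_F$ divisible by $x_v$ whenever $v\notin F$.
Then $\widetilde Y=x_vf$, where $f\in I_{\st v}$ and $f$ annihilates
$\Sym\Lambda$. By \eqref{eq:gamma}, $\gamma_u(Y)=f(X_u\cdot x_v\omega)$. By
Lemmas \ref{lem:star} and \ref{lem:primitive}, $x_v\omega$ has an
$X_u$-primitive $\eta$ on $\st v$, and by Lemma \ref{lem:binary},
$\eta-X_u\cdot x_v\omega\in\Sym^k\Lambda$. So $\gamma_u(Y)=f(\eta)=0$. The
second assertion follows since the $p_v$ span $P_1$.

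(c) Let $Y\in N$ and $v\in W$. By \eqref{eq:ker} we can write
$\sum_{F\ni v}Y_F/p_v=\sum_Fr^v_F$ with $r^v_F\in p_FP_{k-|F|}$. Put
$Y^v_F=Y_F-p_vr^v_F$ if $v\in F$, and $Y^v_F=-p_vr^v_F$ otherwise. Then $Y^v$
lies in $Z_{k+1}$ and vanishes at $a_v$, so $Y^v\in N$. With a prime denoting
$d/dt$, the vector
$$Y'-\sum_{v\in W}\frac{p_v'}{p_v}\,Y^v$$
has entries $p_F\,(Y_F/p_F)'+\sum_vp_v'r_F^v\in p_FP_{k-|F|}$, and their sum is
zero. So it lies in $Z_k\subseteq N$. Hence the $\C(t)$-span of $N$ is closed
under differentiation. The derivative of a vector of its reduced echelon basis
vanishes in all pivot positions, and is therefore zero. So that basis is
constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Let $\cO$ be the structure sheaf of $\mathbb P(\Lambda)$. Let
$\cA\subseteq\cO^{\cF}$ be the sheaf of vectors whose $F$-entry vanishes at
$a_v$ for all $v\in F$, so that $\cA\cong\bigoplus_F\cO(-|F|)$. No $v\in W$ lies
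in all members of $\cF$, for then \eqref{eq:ker} would give
$\ker\omega=p_vP_{k-1}$ and $x_v\omega=0$. So the sum of entries
$\varepsilon:\cA\to\cO$ is surjective. Its kernel $\cZ$ has $H^0(\cZ(m))=Z_m$.
By \eqref{eq:ker} and $H^1(\cA(k))=0$, we have $\dim H^1(\cZ(k))=1$. Thus in a
splitting $\cZ\cong\bigoplus_i\cO(-e_i)$, one $e_i$ equals $k+2$ and the others
are at most $k+1$.

The sections of $\cZ(k+1)$ coming from the summands with $e_i\leq k$ form
$P_1Z_k$. So by Lemma \ref{lem:syz}(a),(b), the space $N$ generates $\cN(k+1)$
for a direct summand $\cN$ of $\cZ$ with
$$H^1(\cN(k))=0,\qquad \cZ/\cN\cong\cO(-k-1)^{\oplus c}\oplus\cO(-k-2),
\qquad c\in\{0,1\}.$$
Hence $\cA/\cN$ is locally free of rank $c+2$ and degree $-(k+2)-c(k+1)$.

Let $E:=\C^{\cF}/N_0$, and let $b_F\in E$ be the images of the standard basis
vectors. The functional $\varepsilon$ descends to $E$, with
$\varepsilon(b_F)=1$. By Lemma \ref{lem:syz}(c) the map
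$\cA/\cN\to E\otimes\cO$ is generically an isomorphism. So it is injective and
$\dim E=c+2$. Its image consists of the sections whose value at each $a_v$ lies
in
$$E_v:=\spn\{b_F:\ v\notin F\}.$$
Comparing degrees,
\begin{equation}\label{eq:codim}
\sum_{v\in W}\dim(E/E_v)=k+2+c(k+1)\leq 2k+3.
\end{equation}

For $b=b_F$ let $G(b):=\{v\in W:b\notin E_v\}$, which is a subset of $F$. If
$q\in P_{k-|G(b)|}$, then $q\,p_{G(b)}\,b$ is a global section of
$(\cA/\cN)(k)$. It lifts to $\cA(k)$, as $H^1(\cN(k))=0$. Applying $\varepsilon$
gives $q\,p_{G(b)}\in\ker\omega$. Therefore $x_{G(b)}\omega=0$. For $v$ and $F$
as in \eqref{eq:cover} this forces $v\in G(b_F)$. So $E_v\neq E$ for all $2k+3$
vertices $v\in W$. By \eqref{eq:codim}, $c=1$, $\dim E=3$, and every $E_v$ has
dimension two.

Now work in the affine plane $\{\varepsilon=1\}\subset E$. The set $\mathcal B$
of distinct points $b_F$ is not collinear. Each $E_v$ cuts out a line through at
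least two points of $\mathcal B$. Moreover $|G(b)|\leq k$, and \eqref{eq:ker}
together with $G(b_F)\subseteq F$ gives
\begin{equation}\label{eq:sum}
\sum_{b\in\mathcal B}\big(k+1-|G(b)|\big)\geq k.
\end{equation}
If $\mathcal B$ had four points with no three collinear, each $E_v$ would miss
at least two of them, giving $2(2k+3)\leq4k$. So there are no such four points,
and hence all points of $\mathcal B$ but one are collinear. Say $b_1,\dots,b_m$
lie on a line and $b_0$ does not, where $m\geq2$. Let $e:=|G(b_0)|\leq k$. If
$v\in G(b_0)$, then $E_v$ misses only $b_0$. Otherwise $E_v$ contains $b_0$ and
exactly one other point of $\mathcal B$. The left side of \eqref{eq:sum}
therefore equals
$$(m+1)(k+1)-e-(m-1)(2k+3-e)=k-(m-2)(k+2-e).$$
It follows that $m=2$. Each $E_v$ then misses exactly one of $b_0,b_1,b_2$, so
the sets $G_i:=G(b_i)$ partition $W$. Every $F\in\cF$ contains $G(b_F)$, which
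is one of them.
\end{proof}

The next proposition fills the region between $K$ and the join just found.

\begin{proposition}\label{prop:exceptional}
Assume that $d=2k$ and that $K$ has no missing $k$-face. Then $K$ bounds a
homology ball $T$ as in Theorem \ref{thm:main}, with $\lk o$ of type
{\rm(iii)}.
\end{proposition}
\begin{proof}
Let $J:=\partial G_0*\partial G_1*\partial G_2$, with the $G_i$ from Proposition
\ref{prop:three}. It is $k$-basic of type (iii). Take $\F=\overline{\F}_2$. Let
$\hK$ be the complex on $V$ whose missing faces are those of $K$ of size at most
$k$. It contains $K$ and has the same $k$-skeleton. It also contains $J$, by
Proposition \ref{prop:three}. Put
$$T:=\hK\cup(o*J),$$
where $o$ is a new vertex. Every face of $T$ of dimension at most $k$ which
avoids $o$ lies in $K$. So it suffices to show that $T$ is a homology ball with
boundary $K$.

Let $Q:=I_J/I_{\hK}$. By \eqref{eq:tor}, $\Tor_1^S(\F[J],S/(\Theta))$ vanishes
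in degrees at most $k$. Hence $\dim(Q/\Theta Q)_i=g_i(K)-g_i(J)$ for $i\leq k$.
This is zero for $i=k$, and $Q$ is generated in degrees at most $k$, so
$Q/\Theta Q$ also vanishes in higher degrees. Thus $Q$ is generated over
$\F[\Theta]$ by $m:=h_k(K)-h_k(J)$ elements. In particular $\dim\hK\leq d$, and
$Q$ has rank $f_d(\hK)$. We show that $f_d(\hK)\geq m$.

For $i\leq k$ let $R_i$ be the kernel of the surjection
$A_i=A(\hK)_i\to A(J)_i$. Write $R:=R_k$, so that $\dim R=m$. Since
$B(K)_k\to B(J)_k$ is bijective, $R\subseteq H$. Since $\ell$ is injective on
$A(J)_{k-1}$, in fact $R=\ell R_{k-1}$. Choose a multiplication system. Then
$M_xR=xR_{k-1}\subseteq R$, and $R^\perp$ is invariant as well, by
self-adjointness. By Lemma \ref{lem:adjoint},
$[M_x,M_z]R\subseteq H\cap H^\perp=0$. So the operators commute on $R$.

Suppose that $R\cap R^\perp\neq0$. This space contains a common eigenvector $y$.
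Write $M_xy=x(\lambda)y$ for $x\in S_1$, where $\lambda\in\F^V$ satisfies
$\theta_i(\lambda)=0$ and $\ell(\lambda)=1$. By \eqref{eq:cyclic} and
self-adjointness, $\langle f,y\rangle=f(\lambda)\langle\ell^k,y\rangle$ for all
$f\in S_k$. So $\langle\ell^k,y\rangle\neq0$, and $(I_J)_k$ vanishes at
$\lambda$ because $y\in R^\perp$. As $I_J$ is generated in degrees at most $k$,
all of $I_J$ vanishes at $\lambda$. Then the support of $\lambda$ is a face of
$J$ with at least $d+1$ elements, which is impossible.

Hence $A_k=R\oplus R^\perp$, and the projection $\pi$ onto $R$ commutes with all
$M_x$. By \eqref{eq:cyclic}, $R$ is a cyclic $S$-module, generated by
$\pi(\ell^k)$ and annihilated by $I_{\hK}$. Lemma \ref{lem:count} gives
$f_d(\hK)\geq m$. Consequently $Q$ is free over $\F[\Theta]$ and $f_d(\hK)=m$.

The exact sequence $0\to Q\to\F[T]\to\F[o*J]\to0$ now shows that $T$ is
Cohen--Macaulay of dimension $d$, with $h_T=h_J+g_K-g_J$. By \eqref{eq:DS} for
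$K$ and $J$, and the symmetry of $h_J$, it satisfies \eqref{eq:ball}. Choose a
chain of $T$ with boundary $[K]$. As $o\notin K$, its part on $o*J$ is the cone
over a cycle $c_0[J]$. So
$$[K]=c_0[J]+\sum_\sigma c_\sigma[\partial\sigma],$$
where $\sigma$ runs over the $d$-faces of $\hK$. Since
$h_k(K)=h_k(J)+f_d(\hK)$, Lemma \ref{lem:rank} shows that none of these
coefficients is zero. Apply Lemma \ref{lem:ball}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $T$ exists, and let $J=\lk o$. The balls $T$ and $o*J$ have the
same interior faces of dimension at most $d-k$, hence the same $h_i$ for
$i\geq k$. By \eqref{eq:ball}, the $g_k$ of the boundary of a $d$-ball equals
its $h_k-h_{d+1-k}$. So $g_k(K)=g_k(J)=1$.

Conversely, let $g_k(K)=1$, and let $j\geq k$ be the largest index with
$g_j(K)\neq0$. By Macaulay's theorem $g_i(K)=1$ for $k\leq i\leq j$. The results
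above apply with $j$ in place of $k$.

Case 1: $d=2j$ and $K$ has no missing $j$-face. By Lemma \ref{lem:binary} the
$j$-stress has two independent first derivatives, so $g_{j-1}(K)\geq2$. Hence
$j=k$, and Proposition \ref{prop:exceptional} provides $T$.

Case 2: otherwise, Proposition \ref{prop:stacked} gives a ball $\hK$ with
boundary $K$ and $h_{\hK}=g_K$. By \eqref{eq:recip} it has exactly one interior
face $F$ of dimension $d-j$, and none of smaller dimension. The link $\Gamma$ of
$F$ is a homology $(j-1)$-sphere. Let $T$ be the stellar subdivision of $\hK$ at
$F$, with new vertex $o$. Then $\lk o=\partial F*\Gamma$, and the faces of $T$
avoiding $o$ are the faces of $\hK$ not containing $F$. If $j=k$ we are done,
with a link of type (i).

Let $j>k$. The star of $F$ in $\hK$ is a homology $d$-ball with $h$-polynomial
$h_\Gamma$, and $B(\hK)$ surjects onto $B(\st F)$. Hence
$h_1(\Gamma)=h_{j-1}(\Gamma)\leq h_{j-1}(\hK)=1$. So $\Gamma=\partial\sigma^j$
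and $\lk o$ is of type (ii). Now $\st F$ and $\hK$ have the same $h_i$ for
$i\geq k$, hence equally many interior faces of dimension at most $d-k$. The
interior faces of $\st F$ are those containing $F$, and they are interior in
$\hK$. So every interior face of $\hK$ of dimension at most $d-k$ contains $F$,
which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
One direction is Example \ref{ex:basic}. Let $K$ be $k$-prime with $g_k(K)=1$,
and take $T$ and $o$ from Theorem \ref{thm:main}. A minimal face of $\lk o$ not
in $K$ would be a vertex or a missing face of $K$. It would thus be an interior
face of dimension at most $d-k$ which avoids $o$, contrary to (b). So
$\lk o\subseteq K$, and the two spheres are equal.
\end{proof}

\begin{remark}
The coefficients $\Z/2\Z$ were chosen only for the sake of Theorem
\ref{thm:HL}. The same proof applies to homology spheres over another field,
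given the hard Lefschetz property for them in the characteristic of that field
and in characteristic zero.
\end{remark}

Recall that a $(d-1)$-sphere is \emph{$k$-stacked} if it bounds a homology ball
with no interior faces of dimension less than $d-k$. For $d\geq2k+2$ this is
governed by $g_{k+1}$, as in Theorem \ref{thm:MN}. Proposition
\ref{prop:stacked} covers the two dimensions just outside that range.

\begin{corollary}
Let $k\geq2$. Every homology $2k$-sphere with $g_k=1$ is $k$-stacked. A homology
$(2k-1)$-sphere with $g_k=1$ is $k$-stacked iff it has a missing $k$-face.
\end{corollary}
\begin{proof}
Only the necessity of a missing $k$-face remains to be shown. Let $T$ be a
$2k$-ball with no interior faces of dimension less than $k$ and with
$g_k(\partial T)=1$. By \eqref{eq:recip} and \eqref{eq:ball}, $T$ has an
interior $k$-face, and this is a missing face of $\partial T$.
\end{proof}

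The first assertion fails for $g_k=2$. If $a+b+c=2k+1$ and $a,b,c\leq k$, then
$\partial\sigma^a*\partial\sigma^b*\partial\sigma^c$ has $g_k=2$. It is not
$k$-stacked, because it has no missing face of dimension larger than $k$.

\begin{problem}
For $k\geq3$, characterize the homology spheres with $g_k=2$.
\end{problem}

\end{document}
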